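# The proper Landau–Ginzburg potential: arbitrary smooth divisors in genus zero, and log Calabi–Yau pairs in all genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** You proved that the proper Landau–Ginzburg potential of a smooth nef anticanonical pair $(X,D)$ is given by the inverse mirror map. We extend this in two directions. In genus zero we prove one identity, valid for every smooth divisor, which determines the relative invariants with any number of contacts from the $J$-functions of $X$ and $D$. For non-nef anticanonical divisors it contains terms absent from the previously stated formula, and we show on a fourfold that they contribute. In higher genus we determine the potential of every smooth log Calabi–Yau surface (with a $\lambda_g$ insertion) and threefold. For threefolds the mirror map holds as an identity between insertions, and fails as an identity between one-point series.

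## 1. Introduction

Throughout, $X$ is a smooth complex projective variety and $\iota:D\hookrightarrow X$ is a smooth connected divisor. We write $N$ for the normal bundle and for its first Chern class. The symbol $[\gamma]_k$ denotes a relative marking with contact order $k$ and insertion $\gamma\in H^*(D)$.

### 1.1 Known results

If $D$ is anticanonical, the proper Landau–Ginzburg potential is
$$W=x^{-1}+\sum_{n\ge1}\sum_\beta n\,\langle[\mathrm{pt}]_n,[1]_1\rangle^{X/D}_{0,\beta}\,Q^\beta x^n .$$
Extending work of Gräfnitz–Ruddat–Zaslow on toric del Pezzo surfaces [GRZ], You [Y22] proved that for nef $D$
$$W=x^{-1}e^{G(y)},\qquad x=y\,e^{G(y)},\qquad G(y)=\sum_{d\ge2}(d-1)!\,a_d\,y^d, \tag{1}$$
where $a_d=\sum_\beta\langle\psi^{d-2}\mathrm{pt}\rangle^X_{0,\beta}Q^\beta$. The strongest later results I know are these.

* Johnston [Jo] proved the equivalent period identity for Fano $X$ by another method, which also allows singular $D$.
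* You [Y25b], using [Y25a], removed nefness when $\dim X\le3$. In higher dimension he states (1) with $a_d$ deformed by a bulk insertion $\tau_D$. This insertion is the mirror map of the local model $N$, and depends only on $(D,N)$.
* Gräfnitz–Ruddat–Zaslow–Zhou [GRZZ] proved an all-genus version of (1), with a $\lambda_g$ insertion, for del Pezzo surfaces with very ample anticanonical class.

For general pairs, Maulik–Pandharipande [MP] give an algorithm that reconstructs relative invariants from absolute ones. Guo–Wu–You [GWY] recast it using an operator whose entries are relative invariants of $\mathbb P(N\oplus\mathcal O)$. There are also Gathmann's recursion for very ample divisors [Ga1, Ga2], relative mirror theorems for ambient insertions [FTY, Y25a], and a correspondence with projective bundles [WY].

### 1.2 Genus zero

Let $R$ be the ring of formal series in the Novikov variables $Q^\beta$ and finitely many auxiliary parameters, with maximal ideal $\mathfrak m$. Our identities can be checked after truncating at large degree. We therefore assume that $\mathfrak m$ is nilpotent and that $Q^\beta=0$ for almost all $\beta$. For a curve class on $D$, put $Q^\beta=Q^{\iota_*\beta}$.

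Write $H(Y)=H^{\mathrm{even}}(Y,\mathbb Q)\otimes R$. For $\mathbf u(z)\in\mathfrak mH(Y)[z]$, let
$$J_Y(\mathbf u)=z+\mathbf u(z)+\sum_{\beta,a}\frac{Q^\beta}{a!}\,\mathrm{ev}_{0*}\!\left(\frac{\prod_{i=1}^a\mathrm{ev}_i^*\mathbf u(-\psi_i)}{z-\psi_0}\cap[\overline M_{0,a+1}(Y,\beta)]^{\rm vir}\right).$$

Fix $\tau\in\mathfrak mH(X)$ and a finite sum $t=\sum_{k\ge1}[t_k]_k$, with $t_k\in H(D)$ and $t\equiv[1]_1 \bmod \mathfrak m$. Define $w_n\in\mathfrak mH(D)$ by
$$\int_D w_n\,\gamma=n\sum_{\beta,a,b}\frac{Q^\beta}{a!\,b!}\,\big\langle\,\tau^{a}\ \big|\ [\gamma]_n,\,t^{b}\,\big\rangle^{X/D}_{0,\beta}, \tag{2}$$
where exponents indicate repeated insertions. The *cohomology-valued potential* is
$$\mathbf W(x)=\sum_{k\ge1}t_kx^{-k}+\iota^*\tau+\sum_{n\ge1}w_nx^n .$$
Each coefficient of (2) is polynomial in $t$. So, as $\tau$ and $t$ vary, $\mathbf W$ encodes all primary genus zero relative invariants with even insertions and at least one contact. The boundary insertions need not come from $X$.

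For any $U\in\mathfrak mH(D)[x^{\pm1}]$, define
$$\mathcal J(U)=\sum_{m\in\mathbb Z}\mathcal J_m(U)\,x^m:=J_D\big(U(x)\big)\Big|_{Q^\beta\mapsto Q^\beta x^{N\cdot\beta}},$$
$$\Gamma_m(\nu)=\frac{\prod_{a\le0}(\nu+az)}{\prod_{a\le m}(\nu+az)},\qquad \sigma(U)=\Big[\sum_{m<0}\mathcal J_m(U)\prod_{m<a<0}(N+az)\Big]_+ .$$
Here $[\ ]_+$ keeps the non-negative powers of $z$.

**Theorem A.** *Let $(X,D)$ be any smooth pair, and put $U=\mathbf W-x^{-1}$. Then*
$$\boxed{\ \iota^*J_X\big(\tau+\iota_*\sigma(U)\big)=\sum_{m\in\mathbb Z}\mathcal J_m(U)\,\Gamma_m(N).\ } \tag{3}$$
*For given $\tau$ and $t$, the sequence $(w_n)$ is the only finite sequence in $\mathfrak mH(D)$ that satisfies (3).*

The $H^0$-component of (3) is the mirror map.

**Corollary B.** *Suppose that $D$ is not uniruled, that $t=[1]_1$, and that $\tau$ has no $H^0$-component. Then the $H^0$-component $W$ of $\mathbf W$ satisfies (1), with*
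$$a_d=\sum_{\beta,a}\frac{Q^\beta}{a!}\,\big\langle\psi^{d-2}\mathrm{pt},\ \mathbf u(-\psi)^{a}\big\rangle^X_{0,\beta},\qquad \mathbf u=\tau+\iota_*\sigma(U).$$
*If $N\cdot\beta\ge0$ for every class $\beta$ in which $D$ has a nonzero genus zero invariant, then $\sigma(U)=0$. All such divisors $D\subset X$ therefore have the same $W$.*

Suppose that $D$ is anticanonical, $\tau=0$ and $t=[1]_1$. By dimension, only $b=1$ and $b=0$ occur in (2). Hence $\mathbf W=W+V$, where $W$ is the proper potential and $V\in H^2(D)[[x]]$ records the maximal contact invariants. The string and divisor equations give
$$\mathcal J(U)=e^{U/z}\Big(z+\sum_{\beta\ne0}Q^\beta x^{N\cdot\beta}e^{V\cdot\beta}J_{D,\beta}\Big), \tag{4}$$
where $J_{D,\beta}$ is the term of class $\beta$ in $J_D(0)$.

For nef $D$, Corollary B is the main theorem of [Y22]. For non-nef $D$, the insertion $\tau_D$ of [Y25b] is $\iota_*\sigma(0)$, up to the sign convention for $\psi$. In §6.2 we show that $\sigma(U)$ cannot be replaced by $\sigma(0)$. In this case (3) is a functional equation, to be solved order by order.

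### 1.3 All genera

Let $\dim X\in\{2,3\}$ and $K_D\cong\mathcal O_D$. This includes all anticanonical $D$, nef or not. Put $\Lambda_g=(-1)^g\lambda_g$ for surfaces and $\Lambda_g=1$ for threefolds. Introduce commuting symbols $\mathsf p_d$ ($d\ge2$) and $\mathsf w_n$ ($n\ge1$), and the connected series
$$\langle\mathsf p_{d_1}\cdots\mathsf p_{d_m}\rangle=\sum_{g,\beta}\hbar^{g+m-1}Q^\beta\,\langle\Lambda_g;\ \psi^{d_1-2}\mathrm{pt},\dots,\psi^{d_m-2}\mathrm{pt}\rangle^X_{g,\beta},$$
$$\langle\mathsf w_{n_1}\cdots\mathsf w_{n_m}\rangle=n_1\cdots n_m\sum_{g,\beta,b}\frac{\hbar^{g+m-1}Q^\beta}{b!}\,\langle\Lambda_g;\ [\mathrm{pt}]_{n_1},\dots,[\mathrm{pt}]_{n_m},[1]_1^{\,b}\rangle^{X/D}_{g,\beta}.$$
For a monomial, let $\langle\ \rangle^\bullet$ be the sum, over set partitions of its factors, of the products of connected brackets. Extend it linearly. The all-genus potential is
$$W_\hbar=x^{-1}+\sum_{n\ge1}\langle\mathsf w_n\rangle x^n .$$
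For anticanonical $D$, only $b=1$ contributes to $W_\hbar$. Finally, put
$$\mathsf G(y)=\sum_{d\ge2}(d-1)!\,\mathsf p_d\,y^d,\qquad L_n=-\tfrac1n\,[y^{n+1}]\,e^{-n\mathsf G(y)}\in\mathbb Q[\mathsf p_2,\mathsf p_3,\dots].$$

**Theorem C.**

1. *If $X$ is a surface, then $W_\hbar$ satisfies (1) with $a_d=\langle\mathsf p_d\rangle$.*
2. *If $X$ is a threefold, then for all $n_1,\dots,n_m\ge1$,*
$$\langle\mathsf w_{n_1}\cdots\mathsf w_{n_m}\rangle^\bullet=\langle L_{n_1}\cdots L_{n_m}\rangle^\bullet .$$
*In particular, if $\mathsf y(x)$ is the inverse of $x=y\,e^{\mathsf G(y)}$, then*
$$\boxed{\ W_\hbar=x^{-1}\big\langle e^{\mathsf G(\mathsf y(x))}\big\rangle^\bullet .\ }$$

For anticanonical $D$ and $\dim X\ge4$, the invariants $\langle[\mathrm{pt}]_n,[1]_1\rangle_{g,\beta}$ vanish for $g>0$ by dimension. So Theorems A and C together determine the proper potential in every genus and every dimension.

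### 1.4 What is new, and credit for the methods

Theorem A removes both the nef and the anticanonical hypotheses of [Y22], and allows arbitrary contact orders and even boundary classes. It also corrects the non-nef formula stated in [Y25b]. Theorem C(1) extends [GRZZ] to all smooth genus one curves in surfaces. I know of no earlier version of Theorem C(2).

The main step is Proposition 3.4, an explicit description of the genus zero relative theory of $\mathbb P(N\oplus\mathcal O)$ for an arbitrary line bundle $N$. It is proved by interpolation at the points $z=\nu/k$.

Several ingredients are borrowed. Evaluating the genus zero theory of $D$ on a loop goes back to Eliashberg–Givental–Hofer [EGH]. Lemma 3.2 is a form of Gathmann's relation; for very ample $D$ and $t=[1]_1$, identity (3) is essentially a resummation of his recursion. The residue computation in Lemma 3.3 follows Givental and Brown [Gi, Br]. The use of $\lambda_g$ follows [BFGW].

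## 2. Standard tools

Let $\pi:P=\mathbb P(N\oplus\mathcal O)\to D$. It has a section $\iota_0:D_0\hookrightarrow P$ with normal bundle $N$, and a section $D_\infty$ with normal bundle $N^{-1}$. We call $P/D_\infty$ the *cap* and $P/(D_0\sqcup D_\infty)$ the *tube*.

Cotangent classes on relative moduli spaces are always pulled back from the space of ordinary stable maps, with all markings retained. At interior markings these are the usual classes, since only unmarked cylinders are contracted. In genus zero the divisor equation holds for these classes in its usual form [FWY, §7].

We use four published results.

**(D) Degeneration** [Li, AF]. Under degeneration to the normal cone, the virtual class specializes to a sum over connected bipartite graphs. Each vertex carries the virtual class of connected relative maps to one component. An edge of contact order $k$ carries $k$ times the diagonal of the gluing divisor, and one divides by automorphisms. This holds for cycles pushed forward to the space of stable maps to the original target.

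**(L) Localization** [GV]. Let $\mathbb C^*$ scale $N$ with weight $\varepsilon$. A fixed map to the cap consists of maps to $D_0$, *fibre covers* totally ramified over both sections, and possibly a rubber map over $D_\infty$. Its contribution is the usual product of vertex, cover and node factors, computed with $T_P(-\log D_\infty)$. A rubber map contributes its virtual class, the product of its gluing orders, and $1/(-\varepsilon-\Psi)$. Here $\Psi$ is the target cotangent class.

**(K) Trivial cylinders** [Ka, §7]. Delete a trivial cylinder of degree $k$ from a rubber map, remembering its position in $D$. The virtual class pushes forward to $\frac1k[\text{remaining rubber}]^{\rm vir}\times[D]$. The target, and hence $\Psi$, is unchanged.

**(R) Rigidification and double ramification** [MP, Lemma 2], [JPPZ, Theorem 2]. Let $M$ be a space of connected maps to the tube, and suppose the projection $p:M\to\overline M_{g,n}(D,\beta)$ is defined. For an interior marking $\star$ and either section $S$, the class $p_*(\mathrm{ev}_\star^*[S]\cap[M]^{\rm vir})$ is the double ramification cycle. This is a sum of tautological classes capped with virtual classes of strata of $\overline M_{g,n}(D,\beta)$. For $g=0$ it equals $[\overline M_{0,n}(D,\beta)]^{\rm vir}$.

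**Lemma 2.1.** *Suppose $M$ has at least one relative marking. If $g=0$, then $p_*[M]^{\rm vir}=0$. The same holds for all $g$ if $D$ is a K3 or abelian surface and $\beta\ne0$; in that case all double ramification cycles of class $\beta$ vanish too.*

*Proof.* One section $S$ has positive degree $e$ on the curves. Add an interior marking with insertion $[S]$, apply (R), and forget the marking. By the divisor equation, $e\,p_*[M]^{\rm vir}$ is the push-forward of a double ramification cycle under the forgetful map. In genus zero this is the push-forward of $[\overline M_{0,n+1}(D,\beta)]^{\rm vir}$, which is zero.

For a K3 or abelian surface, all virtual classes of nonzero degree vanish [KL]. Hence the double ramification cycle vanishes. ∎

## 3. The cap in genus zero

In this section $D$ is any connected smooth projective variety and $N$ is any line bundle. We work $\mathbb C^*$-equivariantly and put $\nu=N+\varepsilon$. A curve class on the cap is determined by its projection $\beta$ to $D$ and its total contact order. We weight it by $Q^\beta$.

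Fix arbitrary inputs $u\in\mathfrak mH(D)$ and $s(z)\in\mathfrak mH(D)[z]$, and a finite sequence $w_n\in\mathfrak mH(D)$. Consider connected genus zero maps to the cap with:

* one distinguished marking $0$;
* $a$ interior markings carrying $\pi^*u+\iota_{0*}s(-\psi)$;
* $b$ relative markings carrying $\sum_n[w_n]_n$.

Write
$$\langle\!\langle\alpha\rangle\!\rangle_k=\sum_{\beta,a,b}\frac{Q^\beta}{a!\,b!}\,\mathrm{ev}_{0*}\big(\alpha\cdot(\text{insertions})\cap[M]^{\rm vir}\big),$$
where marking $0$ has contact order $k$ if $k\ge1$ and is interior if $k=0$. For each $k$ the sum is finite. For $k\ge1$, define
$$c_k=k\,\langle\!\langle1\rangle\!\rangle_k,\qquad K_k=\Big\langle\!\!\Big\langle\frac1{z-\psi_0}\Big\rangle\!\!\Big\rangle_k .$$
Also define
$$F=z+u+\nu s(z)+\iota_0^*\Big\langle\!\!\Big\langle\frac1{z-\psi_0}\Big\rangle\!\!\Big\rangle_0,\qquad U^{\rm cap}=\sum_{k\ge1}c_kx^{-k}-x^{-1}+u+\sum_{n\ge1}w_nx^n .$$
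All coefficients of these series are polynomial in $\varepsilon$.

**Lemma 3.1.** *$U^{\rm cap}$ is a Laurent polynomial in $x$ with coefficients in $\mathfrak mH(D)[\varepsilon]$.*

*Proof.* Apart from $k$, only finitely many discrete data occur, and the insertions have bounded degree. The virtual dimension is $k$ plus a constant depending on those data. So for large $k$ the push-forward has negative cohomological degree, and $c_k=0$.

Modulo $\mathfrak m$, only $\beta=a=b=0$ occurs, and the virtual dimension is $\dim D+k-1$. For $k=1$ the moduli space is $D$. Hence $c_k\equiv\delta_{k1}$. ∎

**Lemma 3.2.** *For $k\ge1$,*
$$(kz-\nu)\,K_k=[x^{-k}]\ e^{1/(xz)}\,\mathcal J(U^{\rm cap}).$$

*Proof.* It suffices to prove the non-equivariant statement for all $(D,N)$. Indeed, apply that statement to $(D\times\mathbb P^r,N\boxtimes\mathcal O(1))$ in degree zero along $\mathbb P^r$. Genus zero curves have $H^1(\mathcal O)=0$, so this gives the equivariant statement modulo $\varepsilon^{r+1}$. From now on $\nu=N$.

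Let $K'_k$ be obtained from $K_k$ by adding an interior marking $\star$ with insertion $[D_\infty]$. Let $K_k^\#$ be obtained from $K_k$ by multiplying each term by the total contact order of the relative markings other than $0$. We have $[D_\infty]\cdot\iota_{0*}s=0$ and $[D_\infty]|_{D_\infty}=-\nu$. The divisor equation therefore gives
$$K'_k=kK_k+K_k^\#-\frac\nu zK_k. \tag{5}$$

We compute $K'_k$ again by degenerating to the normal cone of $D_\infty$. The special fibre is a cap glued to a tube, and the relative markings lie on the outer section of the tube. Lift the insertion at $\star$ to the strict transform of $D_\infty\times\mathbb A^1$. Lift all other insertions by pull-back.

Then $\star$ lies on a tube vertex $v$ and carries the class of the outer section. The classes $\iota_{0*}s$ vanish on the tube. All remaining insertions on a tube vertex, including $\psi_0$, are pulled back by $p$ whenever $p$ is defined.

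By Lemma 2.1, a graph contributes only if $p$ is undefined at every tube vertex other than $v$. Such a vertex is a trivial cylinder joining an edge to a relative marking of the same order $n$. Together with its edge, it contributes $n\cdot\frac1n=1$. The graph is a tree, so each cap vertex is joined to $v$ by exactly one edge. By (R), the vertex $v$ contributes an invariant of $D$ with insertion $1$ at $\star$. There are two cases.

*Marking $0$ is not on $v$.* Then $v$ has an edge and carries no cotangent class. By the string equation, $v$ has degree zero on $D$ and exactly three special points. These must be $\star$, the edge, and a relative marking of the same order $n$ as the edge. The edge contributes the factor $n$. Summing over the choice of this relative marking gives $K_k^\#$.

*Marking $0$ is on $v$.* Each edge of order $j$ at $v$, together with its cap vertex, inserts $c_j$. The other markings on $v$ insert $u$ or some $w_n$. If $v$ has class $\beta$ on $D$, its degrees on the two sections satisfy
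$$\textstyle\sum n-\sum j+N\cdot\beta=-k.$$
The sum of these terms is therefore the $x^{-k}$-coefficient of the derivative of $J_D$ in the direction $1$, evaluated at $x^{-1}+U^{\rm cap}$ with $Q^\beta\mapsto Q^\beta x^{N\cdot\beta}$. By the string equation, this is $z^{-1}[x^{-k}]\,e^{1/(xz)}\mathcal J(U^{\rm cap})$.

Comparing the sum of the two cases with (5) proves the lemma. ∎

Let
$$A=H(D)[\varepsilon^{\pm1}]\big[z^{\pm1},\,(\nu+jz)^{-1}:j\ge1\big].$$
Since $\nu$ is a unit, elements of $A$ can be evaluated at $z=\nu/k$ for every $k\ge1$.

**Lemma 3.3.** *$F$ is the expansion at $z=\infty$ of an element of $A$. For $k\ge1$ and $\zeta=\nu/k$,*
$$F(\zeta)=k!\,\zeta^k\cdot\big((kz-\nu)K_k\big)\big|_{z=\zeta}.$$

*Proof.* We apply (L). A fixed locus contributes to $F$ only if marking $0$ maps to $D_0$. On such a locus, $\psi_0$ equals $-\nu/j$ if the marking is the end of a fibre cover of degree $j$, and is nilpotent otherwise. Hence $F\in A$.

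For $K_k$, collapse the rubber and stabilize. If marking $0$ then lies on a component inside $D_\infty$, the class $\psi_0$ is nilpotent. Such loci contribute Laurent polynomials in $z$. Otherwise marking $0$ is the end of a fibre cover $C$ of degree $k$, and $\psi_0=\zeta$. Thus
$$K_k=\frac{\rho}{z-\zeta}+(\text{a Laurent polynomial in }z),$$
where $\rho$ is the contribution to $\langle\!\langle1\rangle\!\rangle_k$ of the loci of the second kind. In particular $\big((kz-\nu)K_k\big)|_{z=\zeta}=k\rho$.

On those loci, either there is no rubber, or $C$ is continued through the rubber by a trivial cylinder. In the second case the factor $1/k$ from (K) cancels the gluing order $k$, so the cylinder can be ignored.

The cover $C$ has $k$ automorphisms. The moving weights of $H^0(C,T_P(-\log D_\infty))$ are $\zeta,2\zeta,\dots,k\zeta$. So $C$ contributes $1/(k\cdot k!\,\zeta^k)$. Its point over $D_0$ is of one of three kinds.

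* It is smooth and unmarked. Then $C$ is the whole curve, and the extra infinitesimal automorphism contributes $\zeta$.
* It is a marking. Then $C$ is the whole curve and $\psi=-\zeta$ there. The insertion contributes $u+\nu s(\zeta)$.
* It is a node. Removing $C$ leaves an arbitrary fixed map with a distinguished interior marking on $D_0$. The node contributes $\nu/(\zeta-\psi)$, where $\psi$ is the cotangent class at that marking. Since $\iota_0^*\iota_{0*}=\nu$, these terms sum to the localization formula for $\iota_0^*\langle\!\langle(z-\psi_0)^{-1}\rangle\!\rangle_0$ at $z=\zeta$.

The three factors add up to $F(\zeta)$. Hence $k\rho=F(\zeta)/(k!\,\zeta^k)$. ∎

**Proposition 3.4.** *In the non-equivariant limit,*
$$F=\sum_m\mathcal J_m(U^{\rm cap})\,\Gamma_m(N)\qquad\text{and}\qquad s=\sigma(U^{\rm cap}).$$

*Proof.* Work equivariantly and write $\mathcal J_m=\mathcal J_m(U^{\rm cap})$. By Lemma 3.1, these are Laurent polynomials in $z$, and almost all of them vanish. Lemmas 3.2 and 3.3 give, for $\zeta=\nu/k$,
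$$F(\zeta)=\sum_{m\ge-k}\mathcal J_m(\zeta)\,\frac{k!}{(k+m)!\,\zeta^{m}} .$$
At $z=\zeta$ we have $\nu+az=(k+a)\zeta$. So $\Gamma_m(\nu)$ takes the value $k!/((k+m)!\,\zeta^m)$ for $m\ge-k$, and the value $0$ for $m<-k$.

Hence the element $F-\sum_m\mathcal J_m\Gamma_m(\nu)$ of $A$ vanishes at $z=\nu/k$ for all $k\ge1$. After clearing denominators, it is a polynomial in $z$ with infinitely many roots whose pairwise differences are units. Such a polynomial is zero. Therefore
$$F=\sum_m\mathcal J_m\,\Gamma_m(\nu).$$

Now expand at $z=\infty$ and apply $[\ ]_+$. The left side gives $z+u+\nu s$. On the right, the terms with $m>0$ give nothing, and the term $m=0$ gives $z+u$. For $m<0$ we have $\Gamma_m(\nu)=\nu\prod_{m<a<0}(\nu+az)$. Since $\nu$ is not a zero divisor,
$$s=\Big[\sum_{m<0}\mathcal J_m\prod_{m<a<0}(\nu+az)\Big]_+ .$$
Both identities have coefficients polynomial in $\varepsilon$, so we may set $\varepsilon=0$. ∎

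## 4. Proofs of Theorem A and Corollary B

Suppose $U,U'\in\mathfrak mH(D)[x^{\pm1}]$ and $U-U'=\sum\delta_mx^m\equiv0 \bmod\mathfrak m^j$. Apart from the linear term, every term of $\mathcal J(U)$ involving $U$ contains a second factor $U$ or a factor $Q^\beta$ with $\beta\ne0$. Hence, modulo $\mathfrak m^{j+1}$,
$$\mathcal J_m(U)-\mathcal J_m(U')\equiv\delta_m,\qquad \sigma(U)-\sigma(U')\equiv\sum_{m<0}\delta_m\prod_{m<a<0}(N+az). \tag{6}$$
The products in (6) have distinct degrees in $z$ and invertible leading coefficients. Induction on $j$ gives the following.

**Lemma 4.1.** *If $U$ and $U'$ have the same coefficients of $x^m$ for all $m\ge0$, and $\sigma(U)=\sigma(U')$, then $U=U'$.*

*Proof of Theorem A.* Write $w(t)$ for the sequence (2). Put $w=w(t)$, $u=\iota^*\tau$ and $s=\sigma(U)$. With $u$ and $s$ fixed, write $c(w')$ and $F(w')$ for the non-equivariant cap series of §3 with relative input $w'$.

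Apply Proposition 3.4 with input $w$. It gives $\sigma(U^{\rm cap})=s=\sigma(U)$, so $U^{\rm cap}=U$ by Lemma 4.1. Thus
$$c(w)=t,\qquad F(w)=\sum_m\mathcal J_m(U)\,\Gamma_m(N). \tag{7}$$

Degenerate $X$ to $X\cup P$, with $D$ glued to $D_\infty$. Lift $\tau$ by pull-back, so that it becomes $\pi^*u$ on $P$. Lift each class $\iota_*\gamma$ along the strict transform of $D\times\mathbb A^1$, so that it becomes $0$ on $X$ and $\iota_{0*}\gamma$ on $P$.

We have $\int_D\gamma\cdot\iota^*J_X=\int_X\iota_*\gamma\cdot J_X$. So (D) expresses the invariants in $\iota^*J_X(\tau+\iota_*s)$ as sums over trees, rooted at the cap vertex that carries marking $0$.

Let $\tilde w_n$ be the total contribution, including the gluing factor $n$, of all branches that hang from an edge of order $n$ and begin with an $X$-vertex. Define $\tilde t_n$ in the same way for branches that begin with a cap vertex. These sums are finite, because each $X$-vertex has a nonzero class $\beta$ and at most $D\cdot\beta$ edges. Removing the first vertex of a tree or a branch gives
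$$\iota^*J_X(\tau+\iota_*s)=F(\tilde w),\qquad \tilde w=w(\tilde t),\qquad \tilde t=c(\tilde w).$$

The pair $(t,w)$ also solves the last two equations, by (7). Every term of (2) contains a factor $Q^\beta\in\mathfrak m$. So $\tilde t\equiv t \bmod\mathfrak m^j$ implies $\tilde w\equiv w \bmod \mathfrak m^{j+1}$, and then $\tilde t\equiv t \bmod\mathfrak m^{j+1}$. Hence $\tilde w=w$, and (3) follows from (7).

For uniqueness, suppose two solutions of (3) differ by $(\delta_n)\equiv0 \bmod\mathfrak m^j$. By (6), their values of $\sigma$ agree modulo $\mathfrak m^{j+1}$, and so do the left sides of (3). Therefore
$$\sum_{n\ge1}\delta_n\Gamma_n(N)\equiv0 \mod \mathfrak m^{j+1}.$$
Since $\Gamma_n(N)=z^{-n}/n!+O(z^{-n-1})$, all $\delta_n$ vanish modulo $\mathfrak m^{j+1}$. Induction on $j$ finishes the proof. ∎

Write $\mathrm{CT}$ for the constant term in $x$. The next lemma is Lagrange inversion.

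**Lemma 4.2.** *Let $W=x^{-1}+\sum_{n\ge1}w_nx^n$ over a $\mathbb Q$-algebra, and put $a_d=\mathrm{CT}(W^d)/d!$. Then (1) holds, and $w_n=-\frac1n[y^{n+1}]e^{-nG(y)}$.*

*Proof.* Use the coordinate $y=1/W=x+O(x^3)$. Then
$$\mathrm{CT}(W^d)=\operatorname{Res}\,y^{-d}\,\frac{dx}x=[y^d]\ y\frac{d\log x}{dy}.$$
So $\log(x/y)=G(y)$, which is (1). Integration by parts gives
$$w_n=\operatorname{Res}\,y^{-1}x^{-n-1}dx=-\tfrac1n\operatorname{Res}\,x^{-n}y^{-2}dy,$$
which is the second claim. ∎

*Proof of Corollary B.* Take $H^0$-components in (3). The left side becomes $z+\sum_{d\ge2}a_dz^{1-d}$.

As $D$ is not uniruled, $\mathrm{ev}_0$ is not surjective in any nonzero class. So the $H^0$-component of $\mathcal J(U)$ is $z\,e^{(W-x^{-1})/z}$. Also $\Gamma_m(0)$ equals $1/(m!\,z^m)$ for $m\ge0$ and vanishes for $m<0$. The right side therefore becomes $z\,\mathrm{CT}\,e^{W/z}$. Hence $a_d=\mathrm{CT}(W^d)/d!$, and Lemma 4.2 applies.

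Finally, $U$ contains no negative powers of $x$. Under the last hypothesis, neither does $\mathcal J(U)$, so $\sigma(U)=0$. ∎

## 5. Proof of Theorem C

Degenerate $X$ to $X\cup P$ and lift all point classes to $D_0$. We first determine which cap vertices contribute. For surfaces, recall that $\lambda_g$ vanishes on graphs with a cycle and is multiplicative on trees. So in both dimensions a vertex of genus $g$ carries $\Lambda_g$.

**Step 1. Cap vertices with nonzero class on $D$ contribute zero.**

Suppose $D$ is an elliptic curve. The pull-back of a nonzero holomorphic one-form on $D$ is a nowhere vanishing section of the Hodge bundle. Hence $\lambda_g=0$.

Suppose $D$ is a K3 or abelian surface. The vanishing is well known, and we recall the reason. By (L), the vertex is a sum of products of integrals against virtual classes of maps to $D$ and rubber integrals with powers of $\Psi$. The rubber calculus [MP, §1.5] removes the powers of $\Psi$ without changing the total class on $D$. It leaves products of connected tube invariants whose insertions are pulled back by $p$, apart from at most one section class. In each resulting term, some factor has nonzero class on $D$. That factor vanishes by [KL] or by Lemma 2.1.

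**Step 2. Cap vertices in fibre classes.**

Here the moduli space is a bundle over $D$ whose fibre is the space of relative maps to $\mathbb P^1/\infty$. Its virtual class is the fibrewise virtual class capped with $e(\mathbb E^\vee\otimes T_D)$, where $\mathbb E$ is the Hodge bundle [MP, §1.2]. All evaluation maps to $D$ coincide.

Over a point of $D$, we have $\Lambda_g\,e(\mathbb E^\vee\otimes T_D)=\lambda_g^2$ in both dimensions. By Mumford's relation this vanishes for $g>0$. So a vertex whose insertions multiply to a point class of $D$ has genus zero.

*Unmarked vertices.* Let such a vertex have fibre degree $e$ and $l\ge1$ edges. After capping with $\Lambda_g$, its virtual class has dimension $\dim D-2+e+l$. Its insertions have total complex degree at most $\dim D$. Thus $e=l=1$, the insertion is a point class, and the genus is zero. The vertex is a leaf of weight $1$ that inserts $[1]_1$ on the $X$-side.

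*Marked vertices.* Two point markings on one vertex give zero, since $\mathrm{pt}^2=0$ on $D$. Suppose the vertex carries exactly one insertion $\psi^{d-2}\mathrm{pt}$. Then all its relative insertions are $1$ and its genus is zero. An edge of order $n$ inserts $n[\mathrm{pt}]_n$ on the $X$-side, and we record it by $\mathsf w_n$. The sum over all such vertices is
$$\Phi(\mathsf p_d):=\sum_l\frac1{l!}\sum_{n_1,\dots,n_l}\langle\psi^{d-2}\mathrm{pt}\mid n_1,\dots,n_l\rangle^{\mathbb P^1/\infty}_0\,\mathsf w_{n_1}\cdots\mathsf w_{n_l}.$$
We claim that
$$\Phi(\mathsf p_d)=\frac1{d!}\,\mathrm{CT}\Big(x^{-1}+\sum_n\mathsf w_nx^n\Big)^d. \tag{8}$$
This is a special case of the formulas in [OP]. It also follows from Proposition 3.4 with $D$ a point and $u=s=0$. In that case Lemma 4.1 gives $c_k=\delta_{k1}$, so $F=z\,\mathrm{CT}\exp\big((x^{-1}+\sum w_nx^n)/z\big)$.

**Step 3. Surfaces.**

Compute $\langle\mathsf p_d\rangle$. Only trees contribute, and they have one marked vertex. All other cap vertices are leaves. So each $X$-vertex is joined to the marked vertex by exactly one edge, and such a branch of order $n$ contributes $\langle\mathsf w_n\rangle$. By (8),
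$$\langle\mathsf p_d\rangle=\mathrm{CT}(W_\hbar^d)/d! .$$
Lemma 4.2 gives part (1).

**Step 4. Threefolds.**

Extend $\Phi$ to a ring homomorphism $\mathbb Q[\mathsf p_2,\mathsf p_3,\dots]\to\mathbb Q[\mathsf w_1,\mathsf w_2,\dots]$. By (D), $\langle\mathsf p_{d_1}\cdots\mathsf p_{d_m}\rangle^\bullet$ is a sum over graphs in which every connected component contains a marked vertex. Cycles are now allowed.

Such a graph is obtained in three stages. First choose the $m$ marked vertices with their half-edges, which gives the polynomial $\Phi(\mathsf p_{d_1}\cdots\mathsf p_{d_m})$. Next partition these half-edges among $X$-vertices. Finally attach $b$ leaves to each $X$-vertex, with symmetry factor $1/b!$.

We check the power of $\hbar$. Let the $X$-vertex $v$ have genus $g_v$ and $m_v$ edges to marked vertices. The cap vertices have genus zero, and each leaf adds one vertex and one edge. So
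$$m+\sum_{\text{components}}(g-1)=\sum_v(g_v+m_v-1).$$
The left side is the exponent of $\hbar$ in the absolute bracket. The right side is the exponent in the relative bracket. Therefore
$$\langle f\rangle^\bullet=\langle\Phi(f)\rangle^\bullet\qquad\text{for all } f\in\mathbb Q[\mathsf p_2,\mathsf p_3,\dots].$$
By (8) and Lemma 4.2, $\Phi(L_n)=\mathsf w_n$. This proves the first formula of part (2). The residue computation in Lemma 4.2 also gives $x^{-1}e^{\mathsf G(\mathsf y(x))}=x^{-1}+\sum_nL_nx^n$, which proves the second. ∎

## 6. Examples

### 6.1 A check

Let $D$ be a cubic in $\mathbb P^2$, and take $\tau=0$ and $t=[1]_1$. Then $N=9\,\mathrm{pt}$ and $\sigma=0$. The degree one part of (3) reads
$$z^{-2}-9\,\mathrm{pt}\,z^{-3}=\sum_nw_n\,\Gamma_n(9\,\mathrm{pt}).$$
Its solution is $w_2=2$ and $w_3=27\,\mathrm{pt}$. After dividing by $n$, this gives the single tangent line at a point and the nine flexes.

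### 6.2 The dependence of $\sigma$ on $U$ is necessary

Let $Z\subset\mathbb P^4$ be the intersection of a general quintic and a general octic. Put $X=\mathrm{Bl}_Z\mathbb P^4$, with hyperplane class $H$ and exceptional divisor $E$. The strict transform $D=5H-E$ of the quintic is anticanonical, and $N=-3H$.

Let $h$ be the class of a general line and $e$ the class of a fibre of $E\to Z$. A line in $D$ has class $\ell=h-8e$. Take $\tau=0$, $t=[1]_1$ and $\beta=2h-8e$, so that $D\cdot\beta=2$. By Corollary B,
$$\langle[\mathrm{pt}]_1,[1]_1\rangle^{X/D}_{0,\beta}=[Q^\beta]\,a_2 .$$
We compare this with the number obtained by using $\sigma(0)$ in place of $\sigma(U)$.

A stable map of $H$-degree zero through a general point is constant and misses $D$. Every term of $\sigma$ has positive $H$-degree. So at most one insertion $\iota_*\sigma$ occurs in $[Q^\beta]a_2$, and it has class $\ell+je$ for some $j\ge0$.

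In $H$-degree zero we have $U=V$, which is a series in $Q^ex$ beginning with $[Z]\,Q^ex$. By (4), the $Q^{\ell+je}$-term of $\mathcal J(U)$ is $x^{j-3}\,O(z^{-1})$. It contributes to $\sigma$ only for $j\le1$. The term $j=0$ is the same in $\sigma(U)$ and $\sigma(0)$.

For $j=1$, use $J_{D,\ell}=2875\,\ell\,z^{-1}+O(z^{-2})$ and $Z\cdot\ell=8$. This gives
$$[Q^{\ell+e}]\,\sigma(U)=\big[(N-z)(8+Z/z)\,J_{D,\ell}\big]_+=-8\cdot2875\,\ell,\qquad [Q^{\ell+e}]\,\sigma(0)=0 .$$

The remaining curve class is $\beta-\ell-e=h-e$. The irreducible curves of this class through a general point are unobstructed. They sweep out, generically once, the strict transform of the cone over $Z$, which has class $40H-E$. The reducible ones sweep out at most a surface. Hence
$$\langle\mathrm{pt},\ell\rangle^X_{0,h-e}=(40H-E)\cdot\ell=32 .$$

So the relative invariant differs from the value predicted by $\sigma(0)$ by
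$$-8\cdot2875\cdot32=-736000 .$$
The extra term has a geometric meaning. It corresponds to stable maps with three components: one of the $2875$ lines in $D$, one of the $8$ exceptional fibres meeting that line, and one of the $32$ curves of class $h-e$ joining that line to the point.

### 6.3 Formula (1) fails for threefolds in positive genus

Let $D$ be a quartic in $\mathbb P^3$, and work in degree one. We have $L_3=6\,\mathsf p_4-\frac32\,\mathsf p_2^2$. The genus one topological recursion relation gives
$$\langle\psi^2\mathrm{pt}\rangle_{1,1}=-\tfrac14+\tfrac16=-\tfrac1{12}.$$
Hence, modulo $\hbar^2$, we have $\langle\mathsf p_4\rangle=1-\hbar/12$ and $\langle\mathsf p_2^2\rangle^\bullet=\hbar$. Theorem C gives
$$3\sum_g\hbar^g\,\langle[\mathrm{pt}]_3,[1]_1\rangle^{\mathbb P^3/D}_{g,1}=6-2\hbar+O(\hbar^2).$$
The constant term records the two asymptotic lines at a general point of $D$. Substituting the one-point series $\langle\mathsf p_d\rangle$ into (1), as for surfaces, would give $6-\hbar/2$ instead.
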